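\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\FIXP}{\mathrm{FIXP}}
\newcommand{\LFIXP}{\overline{\mathrm{FIXP}}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The Complexity of Exact Quasi-Proper Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen and Lund proved that approximating a quasi-proper equilibrium of a multi-player extensive form game is $\FIXP_a$-complete, and left the exact problem open. We show that the exact problem is complete for $\LFIXP$, the closure of $\FIXP$ under limits, and that so is computing a perfect equilibrium of a three-player game. We then remove the limit in two settings. In the bit model of real computation, computing an exact quasi-proper equilibrium of any game reduces in polynomial time to computing an exact Nash equilibrium. Under the stricter reductions that define $\FIXP$, the problem belongs to $\FIXP$ for generic payoffs on every game tree. The same Brouwer function gives an exact sequential equilibrium for all payoffs, so that problem is $\FIXP$-complete. Our main tool rounds a limit of fixed points to an actual fixed point while preserving the signs of any given division-free circuits. Whether $\LFIXP=\FIXP$ remains open.
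\end{abstract}

\section{Introduction}

Most classical refinements of Nash equilibrium are defined by a limit. Players are made to err with small probability, and an equilibrium is retained if it survives as the errors vanish. Perfect~\cite{Selten}, proper~\cite{Myerson}, sequential~\cite{KW} and quasi-perfect equilibria~\cite{vD} are all of this kind. Van Damme's quasi-proper equilibrium~\cite{vD} is among the most demanding of them. It requires that, at every information set, a costlier mistake is infinitely less likely than a cheaper one, where the cost is measured assuming that the player continues optimally.

With three or more players all equilibria may be irrational. Etessami and Yannakakis~\cite{EY} therefore distinguish between computing an exact Nash equilibrium, which they show to be $\FIXP$-complete, and computing a rational point near one, which is $\FIXP_a$-complete. For the refinements, only the second task has been classified. The known reductions replace the vanishing error probability by a fixed, doubly exponentially small number, and so they never reach the limit. For quasi-proper equilibria this was done by Hansen and Lund~\cite{HL21}, who asked whether the exact problem is in $\FIXP$. The exact problem is the subject of this paper.

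\subsection{Contributions}

Let $\LFIXP$ be the class of problems that reduce to finding a limit point, as $t\to0^+$, of fixed points of a circuit with a parameter $t$. We prove that computing an exact quasi-proper equilibrium is $\LFIXP$-complete for three or more players (Theorem~\ref{thm:complete}). The same holds for quasi-perfect and normal-form proper equilibria, and for perfect and proper equilibria of strategic form games. Thus these exact problems are all equivalent, and the separate open questions about their membership in $\FIXP$ are one question.

We then compare the exact problem with that of Nash equilibrium. From any extensive form game we construct a three-player game, each Nash equilibrium of which determines an exact quasi-proper equilibrium through a polynomial time computable real function (Theorem~\ref{thm:bit}). One game and one equilibrium serve for all precisions. In the bit model the two exact problems therefore have the same complexity.

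The class $\FIXP$ only allows solutions to be recovered by coordinatewise affine maps. Under these reductions we construct a Brouwer function whose fixed points are exact quasi-proper equilibria whenever the payoffs avoid an algebraic hypersurface that depends only on the game tree (Theorem~\ref{thm:generic}). For \emph{all} payoffs its fixed points are exact sequential equilibria, doubly exponentially close to a quasi-proper equilibrium. In particular, computing an exact sequential equilibrium is $\FIXP$-complete (Theorem~\ref{thm:weak}).

The main new tool is a rounding theorem (Theorem~\ref{thm:round}) that makes no reference to games. Given a parameterized Brouwer function and a list of division-free circuits, it finds in $\FIXP$ a point at which the circuits have exactly the signs that they have at some limit point. Hence an existence proof that perturbs, applies Brouwer's theorem to a circuit, and takes a limit already proves $\FIXP$-membership, provided that solutions can be recognized from such signs.

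We do not settle $\FIXP$-membership of quasi-proper equilibrium for all payoffs. By our results it is equivalent to $\LFIXP=\FIXP$, and in Section~\ref{sec:degenerate} we show that either answer has consequences in complexity theory that do not involve games.

\subsection{Relation to previous work}

Approximation is known to be $\FIXP_a$-complete for perfect~\cite{EHMS}, sequential and quasi-perfect~\cite{Etessami}, proper~\cite{HL18} and quasi-proper equilibria~\cite{HL21}; see~\cite{HN} for a recent account of the strategic form case. The strongest result of this kind is due to Zhang, Anagnostides, Fragkia, Balcan and Sandholm~\cite{ZAFBS}, who treat normal-form proper equilibria of extensive form games. Theorem~\ref{thm:bit} implies $\FIXP_a$-membership both for quasi-proper and, for explicitly given game trees, for normal-form proper equilibria. Exact $\FIXP$-membership was known for a fixed error probability $\eps$, for instance for $\eps$-quasi-perfect~\cite{Etessami} and $\eps$-proper equilibria~\cite{FHHH}. Etessami~\cite{Etessami} points out that his results do not place exact sequential equilibrium in $\FIXP$. For two players, the exact quasi-proper problem is $\PPAD$-complete~\cite{HL21}.

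We use several earlier ideas. Combining Anderson's ``almost implies near'' principle~\cite{Anderson} with quantifier elimination and repeated squaring follows~\cite{EHMS}. Our comparison variables are the Heaviside pseudogates of Filos-Ratsikas, Hansen, H{\o}gh and Hollender~\cite{FHHH}. Imposing Myerson's condition on sequences, and the fact that this yields normal-form properness, are due to Zhang et al.~\cite{ZAFBS}. The hardness proof adapts the standard simulation of circuits by three players~\cite{Bubelis,DGP,EY}; what is new there is the extraction of a vanishing parameter that dominates the errors caused by the trembles. Our treatment of generic payoffs carries over to quasi-properness the arguments of Kreps and Wilson~\cite{KW} and of Blume and Zame~\cite{BZ} for perfection.

\section{Preliminaries}

We write $\norm{\cdot}$ for the maximum norm and $\tr{z}=\max(0,\min(1,z))$. A \emph{circuit} has gates $+,-,*,/,\max,\min$ and rational constants, and is promised not to divide by zero on its domain.

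\subsection{Extensive Form Games}

A game $\Gamma$ is an explicitly given finite tree with $n$ players, perfect recall, rational payoffs, and positive rational chance probabilities. An information set $h$ has action set $C_h$. These sets are disjoint, and $C$ is their union. A behavior strategy profile $b$ gives probability $b(c)$ to action $c$. The probability $\rho_b(v)$ of reaching a node $v$ is a monomial in $b$ with a positive coefficient, and we use the same monomial to define $\rho_a(v)$ for any $a\in\RR^C$. Let $\rho_b(h)=\sum_{v\in h}\rho_b(v)$.

An \emph{assessment} $(b,\mu)$ consists of a profile $b$ and a probability distribution $\mu$ on each information set. A fully mixed $b$ induces the beliefs $\mu_b(v)=\rho_b(v)/\rho_b(h)$. Suppose $h$ belongs to Player~$i$. Let $U_h(b,\mu)$ be her expected payoff when play starts at a node of $h$ drawn from $\mu$ and then follows $b$. For $c\in C_h$, let $K_c(b,\mu)$ be the maximum of $U_h((b_{-i};b_i'),\mu)$ over her strategies $b'_i$ that choose $c$ at $h$. For fully mixed $b$ put $K_c(b)=K_c(b,\mu_b)$.

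\begin{definition}[van Damme~\cite{vD}]
A fully mixed profile $b$ is $\eps$-quasi-proper if $K_c(b)<K_{c'}(b)$ implies $b(c)\le\eps b(c')$, for all $h$ and $c,c'\in C_h$. A quasi-proper equilibrium is a limit of $\eps_k$-quasi-proper profiles with $\eps_k\to0$.
\end{definition}

Quasi-proper equilibria are quasi-perfect~\cite{vD}. An assessment is \emph{consistent} if it is a limit of assessments $(b_k,\mu_{b_k})$ with $b_k$ fully mixed. It is a \emph{sequential equilibrium} if moreover $U_h(b,\mu)=\max_{c\in C_h}K_c(b,\mu)$ for all $h$.

We also use the sequence form~\cite{KMS}. Identify each action of Player~$i$ with the sequence of her own actions that ends in it. Let $\Sigma_i$ consist of these sequences and the empty one, and let $\sigma_h$ be the sequence leading to $h$. The \emph{realization plan} $r$ of a strategy gives the probability $r(\sigma)$ that it prescribes all actions of $\sigma$. Realization plans are the nonnegative vectors with $r(\emptyset)=1$ and $r(\sigma_h)=\sum_{c\in C_h}r(c)$ for all $h$. Let $V_\sigma(b)$ be the best payoff against $b_{-i}$ of a pure strategy that plays $\sigma$. For fully mixed $b$ and $c\in C_h$, perfect recall gives
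\begin{equation}\label{eq:VK}
V_c(b)=V_{\sigma_h}(b)-\pi_h\Bigl(\max_{c'\in C_h}K_{c'}(b)-K_c(b)\Bigr),
\end{equation}
where $\pi_h>0$ is the probability of reaching $h$ when Player~$i$ plays $\sigma_h$. Call $c$ \emph{optimal} if $V_c=V_{\sigma_h}$. A strategy that plays $\sigma$, and only optimal actions elsewhere, has payoff $V_\sigma$. Dynamic programming over the information sets of a player gives polynomial size division-free circuits for $V_\sigma(b)$ and $K_c(b,\mu)$, even with the payoffs as inputs (cf.~\cite{Etessami}).

\subsection{Strategic Form Games}

A fully mixed profile of a strategic form game is \emph{$\eps$-perfect} if every pure strategy that is not a best reply has probability at most $\eps$. It is \emph{$\eps$-proper} if each pure strategy has at most $\eps$ times the probability of any strictly better pure strategy of the same player. The limits as $\eps\to0$ are the \emph{perfect} and the \emph{proper} equilibria~\cite{Selten,Myerson}. Proper equilibria are perfect, and perfect equilibria are Nash equilibria. A behavior strategy profile of $\Gamma$ is \emph{normal-form proper} if it has the same realization plans as a proper equilibrium of the strategic form of $\Gamma$.

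A strategic form game can be written as a tree with one information set per player. In that case quasi-proper and normal-form proper both mean proper, and quasi-perfect means perfect.

\subsection{Complexity Classes}

An \emph{SL-reduction} between real-valued search problems maps instances in polynomial time. From any solution $y$ of the new instance it recovers each coordinate of a solution as $\alpha y_j+\beta$, where $j$ and the rationals $\alpha,\beta$ are computed from the instance in polynomial time. The class $\FIXP$ consists of the problems that SL-reduce to finding a fixed point of a circuit mapping $[0,1]^d$ to itself, and three-player Nash equilibrium is complete for it~\cite{EY}. Allowing other polytopes as domains gives the same class~\cite{EY,BHH}.

\begin{definition}
A \emph{limit circuit} computes a function $(t,x)\mapsto F_t(x)$ from $(0,1]\times[0,1]^d$ to $[0,1]^d$. Its set $\Lim(F)$ of \emph{limit points} consists of the limits of sequences $x_k$ with $F_{t_k}(x_k)=x_k$ and $t_k\to0$. The class $\LFIXP$ consists of the problems that SL-reduce to finding a limit point of a limit circuit.
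\end{definition}

By Brouwer's theorem and compactness, $\Lim(F)$ is nonempty. Clearly $\FIXP\subseteq\LFIXP$.

\subsection{Real Algebraic Geometry}

We call a quantity \emph{exponential} if it is at most $2^q$, for a fixed polynomial $q$ in the input size. A first order formula over the reals is \emph{short} if it has polynomial length, polynomials of bounded degree, and a bounded number of quantifier alternations. A short formula may refer to the value of a circuit by quantifying over the gate values. For example, $\Lim(F)$ is defined by a short formula.

A short formula can be converted in exponential time to a quantifier-free formula in which the number, degrees and bitsizes of the integer polynomials are exponential~\cite[Theorem~14.16]{BPR}. Its truth value is locally constant wherever the product of the nonzero polynomials does not vanish. Together with Cauchy's root bound this gives two facts.
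\begin{itemize}
\item[(Q1)] A set with empty interior that is defined by a short formula lies in the zero set of a nonzero integer polynomial of exponential degree and bitsize, computable in exponential time. If the formula has real parameters, there is still such a real polynomial, with a degree bound independent of the parameters.
\item[(Q2)] If a short formula in one variable holds for all sufficiently small positive values, then it holds on $(0,2^{-2^q}]$ for a polynomial $q$. A circuit can therefore produce a value satisfying it by repeated squaring.
\end{itemize}
We also use basic facts on the dimension of semialgebraic sets~\cite{BCR}.

\section{Limits of Fixed Points}

In this section we prove the rounding theorem. We first show that errors of sufficiently high order in $t$ create no new limit points.

\begin{lemma}\label{lem:near}
Let $G$ be a vector-valued circuit on $(0,1]\times D$, where $D$ is $[0,1]^d$ or $[-1,1]^d$. We can compute in polynomial time an integer $M$, in binary, with the following property. If $t_k\to0^+$, $x_k\to x^*$ and $\norm{G(t_k,x_k)}=O(t_k^M)$, then $(0,x^*)$ is in the closure of the zero set of $G$.
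\end{lemma}
\begin{proof}
Suppose $(0,x^*)$ is not in the closure. Then for some $\gamma>0$ the function
\[
m(t)=\min\{\norm{G(t,x)} : x\in D,\ \norm{x-x^*}\le\gamma\}
\]
is positive on $(0,\gamma)$. Its graph is defined by a short formula with parameters $x^*$ and $\gamma$. By (Q1), $R(t,m(t))=0$ for a nonzero real polynomial $R$ of degree less than an exponential bound $M$ that depends only on the size of $G$. As $m(t)>0$, we may divide $R$ by a power of its second variable and assume that $R(t,0)$ is not the zero polynomial. Now
\[
R(t_k,0)=R(t_k,0)-R(t_k,m(t_k))=O(m(t_k))=O(t_k^M),
\]
which is impossible for a nonzero polynomial of degree less than $M$.
\end{proof}

We use this freedom to make the set of limit points finite.

\begin{lemma}\label{lem:finite}
Given a limit circuit $F$, we can construct in polynomial time a limit circuit $F'$ such that $\Lim(F')$ is a finite subset of $\Lim(F)$.
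\end{lemma}
\begin{proof}
Let $M$ be given by Lemma~\ref{lem:near} for $F_t(x)-x$. Consider the set of all $(t,\eta,x)\in(0,1]\times[0,1]^d\times[0,1]^d$ with
\[
x=(1-t^M)F_t(x)+t^M\eta .
\]
It has dimension at most $d+1$, since $t$ and $x$ determine $\eta$. So the set $E$ of pairs $(t,\eta)$ with infinitely many solutions $x$ has dimension at most $d$, and thus has empty interior. It is defined by a short formula, because a bounded set is infinite exactly when it contains distinct points that are arbitrarily close. By (Q1), a nonzero polynomial $R$ of degree less than an exponential bound $N$ vanishes on $E$. Define
\[
\eta(t)=(t^N,t^{N^2},\dots,t^{N^d}),\qquad F'_t(x)=(1-t^M)F_t(x)+t^M\eta(t).
\]
Repeated squaring gives a polynomial size circuit for $F'$.

Distinct monomials of $R$ become distinct powers of $t$ in $R(t,\eta(t))$, so this polynomial is nonzero. Hence $F'_t$ has finitely many fixed points for all $t$ below some $t_1>0$. The set of pairs $(t,x)$ with $0<t<t_1$ and $F'_t(x)=x$ thus has dimension at most one, and taking its closure adds only finitely many points~\cite[Proposition~2.8.13]{BCR}. So $\Lim(F')$ is finite. Finally, a fixed point of $F'_t$ satisfies $\norm{F_t(x)-x}\le t^M$, and Lemma~\ref{lem:near} gives $\Lim(F')\subseteq\Lim(F)$.
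\end{proof}

The next lemma implies that on a small enough box containing a zero of a nonnegative polynomial, every stationary point is a zero. The zero need not be isolated or nondegenerate. The proof is a curve selection argument in the style of Milnor~\cite{Milnor}.

\begin{lemma}\label{lem:curve}
Let $P\ge0$ be a polynomial on $\RR^d$ with $P(z^*)=0$. Then $P(z)=0$ for every $z$ sufficiently close to $z^*$ that satisfies
\begin{equation}\label{eq:kkt}
(z_j-z_j^*)\,\partial_jP(z)\le0\qquad\text{for all }j.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise the curve selection lemma~\cite[Theorem~2.5.5]{BCR} gives a continuous semialgebraic curve $z(\tau)$ with $z(0)=z^*$, along which $P>0$ and \eqref{eq:kkt} hold for $\tau>0$. On a small interval $(0,\tau_0)$ each $z_j$ is differentiable and $z_j'$ has constant sign, possibly zero. This is then also the sign of $z_j(\tau)-z_j^*$. Hence $\frac{d}{d\tau}P(z(\tau))=\sum_jz_j'\,\partial_jP\le0$ on the interval. Since $P(z(0))=0$, this contradicts $P(z(\tau))>0$.
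\end{proof}

\begin{theorem}[Rounding]\label{thm:round}
The following problem is in $\FIXP$. Given a limit circuit $F$, division-free circuits $g_1,\dots,g_m$ on $\RR^d$, and $\ell$ in unary, find $z\in[0,1]^d$ such that some $z^*\in\Lim(F)$ satisfies
\[
\norm{z-z^*}\le2^{-2^\ell}\qquad\text{and}\qquad\sgn g_i(z)=\sgn g_i(z^*)\quad\text{for all }i .
\]
Here $\sgn$ takes the values $-1$, $0$ and $1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:finite} we may assume that $L=\Lim(F)$ is finite. Express $\max$ and $\min$ by absolute values, and extend the list so that the argument of every absolute value gate is one of the $g_i$. For $s\in\RR^m$ let $g_i^s$ be the polynomial obtained from $g_i$ by replacing each gate $\abs{g_j}$ by multiplication of its argument by $s_j$. If $s\in\{-1,0,1\}^m$, induction on the gates shows that $(g_i(z))_i$ has sign vector $s$ if and only if $(g_i^s(z))_i$ does. In that case we say that $z$ has \emph{type} $s$. Put
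\[
P_s(z)=\sum_i(1-s_i^2)\,g_i^s(z)^2 .
\]
The partial derivatives $\partial_jP_s(z)$ have polynomial size circuits in $s$ and $z$.

We choose three positive constants in turn.
\begin{enumerate}
\item Choose $\gamma\le2^{-2^\ell}/2$ so that, whenever $z^*\in L$ has type $s$, every $z$ with $\norm{z-z^*}\le2\gamma$ that satisfies \eqref{eq:kkt} for $P_s$ has type $s$.
\item Choose $\theta$ so that for all $z^*\in L$ and all $i$, either $g_i(z^*)=0$ or $\abs{g_i(z^*)}\ge3\theta$.
\item Choose $t$ so that for every fixed point $y$ of $F_t$ there is $z^*\in L$ with $\norm{y-z^*}\le\gamma$ and $\abs{g_i(y)-g_i(z^*)}\le\theta$ for all $i$.
\end{enumerate}
The first requirement holds for all small $\gamma$: Lemma~\ref{lem:curve} preserves the zero signs, continuity preserves the others, and $L$ is finite. The second holds for all small $\theta$ because $L$ is finite, and the third holds for all small $t$ by compactness. Each is expressed by a short formula, so by (Q2) the three constants have circuits constructible in polynomial time.

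Define
\[
s_i(y)=\tr{g_i(y)/\theta-1}-\tr{-g_i(y)/\theta-1},\qquad
I_j(y)=[0,1]\cap[y_j-\gamma,y_j+\gamma].
\]
Our Brouwer function on $[0,1]^{2d}$ maps $(y,z)$ to $(F_t(y),z')$, where $z'_j$ is the point of $I_j(y)$ nearest to $z_j-\partial_jP_{s(y)}(z)$.

Let $(y,z)$ be a fixed point, and take $z^*$ as in the third requirement. By the choice of $\theta$, the vector $s=s(y)$ is exactly the type of $z^*$. Both $z_j$ and $z_j^*$ lie in $I_j(y)$, so $\norm{z-z^*}\le2\gamma$. If $\partial_jP_s(z)>0$ then $z_j$ is the left endpoint of $I_j(y)$, and if $\partial_jP_s(z)<0$ it is the right endpoint. Thus \eqref{eq:kkt} holds, and $z$ has type $s$ by the choice of $\gamma$.
\end{proof}

\section{Three-Player Games}

In this section we show that perfect equilibria can express arbitrary limits of fixed points. A \emph{bounded circuit} has rational constants in $[-1,1]$ and gates $(u+v)/2$, $(u-v)/2$ and $uv$. On inputs in $[-1,1]$, all of its values lie in $[-1,1]$. Given polynomials $g_1,\dots,g_m$ in $m$ variables, call $x\in(-1,1)^m$ an \emph{$\eta$-solution} if, for every $j$,
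\[
g_j(x)>0\ \Rightarrow\ x_j\ge1-\eta
\qquad\text{and}\qquad
g_j(x)<0\ \Rightarrow\ x_j\le-1+\eta .
\]
We say that $g_j$ \emph{drives} $x_j$.

\begin{lemma}\label{lem:game}
Given a bounded circuit for $g_1,\dots,g_m$, the problem of finding a limit of $\eta_k$-solutions with $\eta_k\to0$ SL-reduces to finding a perfect equilibrium of a three-player strategic form game.
\end{lemma}
\begin{proof}
Each player has $N$ \emph{blocks}, and a block $B$ consists of two pure strategies, plus and minus. We write $B^+$ and $B^-$ for their probabilities, call $B^++B^-$ the \emph{weight} of $B$, and put $\val(B)=8NB^+-2$. The plus strategy receives a bonus $\varphi_B$ that is affine in the mixed strategy of each opponent, so it can be realized by a payoff table.

For each input $x_j$, Player~1 has a block $X_j$, which represents the number $x_j=(X_j^+-X_j^-)/(X_j^++X_j^-)$. For each node $v$ of the circuit, Players~1 and~2 have \emph{register} blocks $R_{v,1}$ and $R_{v,2}$, respectively. Each register has a \emph{target}. The target of $R_{v,1}$ is $\val(R_{v,2})$. The target of $R_{v,2}$ is $x_j$ if $v$ is the $j$th input, and the constant if $v$ is a constant. If $v$ is a gate with arguments $v'$ and $v''$, it is the result of applying the gate to $\val(R_{v',1})$ and $\val(R_{v'',2})$. For each register $R$, Player~3 has a block $Y$, and
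\[
\varphi_R=Y^+-Y^-,\qquad\varphi_Y=\text{target}(R)-\val(R).
\]
When the target is $x_j$, we multiply $\varphi_Y$ by the weight of $X_j$ to clear the denominator. The bonus of $X_j$ is $\val(R_{v,2})$, where $v$ is the node computing $g_j$. We add blocks with bonus zero until all players have the same number $N$ of blocks, and number each player's blocks from $1$ to $N$.

Let $\Phi\ge1$ bound all bonuses in absolute value, and let $\Lambda=8N\Phi$. In addition to the bonuses, Player~1 gains $\Lambda$ if her block number equals that of Player~2. Player~2 gains $\Lambda$ if his number equals that of Player~3, and Player~3 loses $\Lambda$ if her number equals that of Player~1.

Consider a Nash equilibrium, and let $w^i_j$ be the weight of block $j$ of Player~$i$. Since $2\Phi/\Lambda=1/(4N)$ and each player has a block of weight at least $1/N$, the best reply conditions give
\begin{gather*}
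w^1_j>0\ \Rightarrow\ w^2_j\ge\tfrac3{4N},\qquad
w^2_j>0\ \Rightarrow\ w^3_j\ge\tfrac3{4N},\\
w^3_j>0\ \Rightarrow\ w^1_j\le\min_{j'}w^1_{j'}+\tfrac1{4N}.
\end{gather*}
Starting from a heaviest block of Player~1, we see that all her weights are at least $3/(4N)$. The same then holds for the other two players.

A perfect equilibrium is therefore a limit of $\eps$-perfect profiles with $\eps\to0$ and all weights at least $1/(2N)$. Fix such a profile with $\eps<1/(8N)$, and consider a register $R$ whose target lies in $[-1,1]$. If $\val(R)$ is below the target, then $\varphi_Y>0$, so $Y^-\le\eps<Y^+$ and $\varphi_R>0$. Then $R^-\le\eps$ and $\val(R)\ge2-8N\eps>1$, a contradiction. If $\val(R)$ is above the target, we obtain in the same way $R^+\le\eps$ and $\val(R)<-1$, again a contradiction. So $\val(R)$ equals the target.

By induction, both registers of each node hold the exact value of that node on input $x$. If $g_j(x)>0$, it follows that $X_j^-\le\eps$ and $x_j\ge1-4N\eps$, and the case $g_j(x)<0$ is symmetric. The profile is fully mixed, so $x\in(-1,1)^m$, and $x$ is a $4N\eps$-solution. Each $x_j$ is the value of a register, hence an affine function of a single probability, and this relation passes to the limit.
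\end{proof}

Two obstacles remain. The game must produce the parameter $t$, and trembles prevent it from evaluating $\max$ exactly. We overcome both by defining $t$ to be a high root of the total error.

\begin{proposition}\label{prop:hard}
Computing a perfect equilibrium of a three-player strategic form game is $\LFIXP$-hard.
\end{proposition}
\begin{proof}
Given a limit circuit $F$, consider $\frac12F_t(\tr{2\xi})-\xi$ for $\xi\in[-1,1]^d$. It vanishes exactly when $2\xi$ is a fixed point of $F_t$. Its $j$th coordinate is negative if $\xi_j>1/2$ and positive if $\xi_j<0$. Express $\max$ and $\min$ by absolute values, and represent every gate as a fraction with positive denominator. We multiply fractions in the usual way and otherwise use
\[
\frac pq\pm\frac{p'}{q'}=\frac{(pq'\pm p'q)/2}{qq'/2},\qquad
\frac pq\Big/\frac{p'}{q'}=\frac{pp'q'}{qp'^2},\qquad
\Bigl|\frac pq\Bigr|=\frac{\abs p}{q}.
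\]
Each constant is written as a quotient of two numbers in $[-1,1]$. The numerators $G_j(t,\xi)$ of the outputs have the same signs as the outputs, and they are computed by a bounded circuit with additional absolute value gates. Let $M$ be given by Lemma~\ref{lem:near} for $G$.

Replace the $i$th absolute value gate by multiplication by a new variable $s_i$. Let $u_i$ be its argument in the resulting bounded circuit, and let $\widetilde G_j$ be the outputs. With one more variable $e$, define
\[
w=\kappa\Bigl(1+e+\sum_iu_i^2(1-s_i^2)\Bigr),
\]
where $\kappa$ is a power of $1/2$ that lets a bounded circuit compute the sum by averaging. We apply Lemma~\ref{lem:game} to the variables $e,s_i,t,\xi_j$, driven respectively by
\[
-1,\qquad u_i,\qquad (w-t^{2M+1})/2,\qquad\widetilde G_j .
\]
Consider a convergent sequence of $\eta$-solutions with $\eta\to0$. Below, implied constants may depend on $F$.

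We have $0<1+e\le\eta$. If $u_i\neq0$, then $s_i$ has the sign of $u_i$ and $\abs{s_i}\ge1-\eta$. Hence $0<w=O(\eta)$. If $w>t^{2M+1}$, then $t\ge1-\eta$, which is impossible for small $\eta$. If $w<t^{2M+1}$, then $t\le-1+\eta<0$, which is impossible because $w>0$. So eventually $t^{2M+1}=w$, and $t\to0^+$. Furthermore
\[
(\abs{u_i}-s_iu_i)^2=u_i^2(1-\abs{s_i})^2\le u_i^2(1-s_i^2)\le w/\kappa .
\]
All gates are Lipschitz on $[-1,1]$, so $\norm{\widetilde G-G}=O(\sqrt w)=O(t^M)$.

If $\widetilde G_j>0$, then $\xi_j>1/2$ and $G_j<0$. If $\widetilde G_j<0$, then $\xi_j<0$ and $G_j>0$. In these cases, and also when $\widetilde G_j=0$, we get $\abs{G_j}\le\abs{\widetilde G_j-G_j}=O(t^M)$. By Lemma~\ref{lem:near}, the limit $\xi^*$ of the sequence satisfies $2\xi^*\in\Lim(F)$.
\end{proof}

\section{Multi-Player Games}

We now turn to upper bounds that hold for all games. Following Zhang et al.~\cite{ZAFBS}, we impose properness on sequences. Call a fully mixed profile $b$ \emph{$\eps$-sequentially proper} if the realization plan $r$ of each Player~$i$ satisfies
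\[
V_\sigma(b)<V_\tau(b)\ \Rightarrow\ r(\sigma)\le\eps\,r(\tau)\qquad\text{for all }\sigma,\tau\in\Sigma_i .
\]
The second claim of the next lemma is in essence theirs. We include a proof of the version that we need.

\begin{lemma}\label{lem:seqproper}
An $\eps$-sequentially proper profile is $\eps$-quasi-proper. A limit of such profiles with $\eps\to0$ is normal-form proper.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:VK}, since $r(c)/r(c')=b(c)/b(c')$ for $c,c'\in C_h$.

For the second, fix a player with $S$ pure strategies and put $\theta=\eps^{1/(S+1)}$. Assume $S\theta\le1/2$ and $\abs{\Sigma_i}\eps<1/2$. Let $U(p)$ be the payoff of a pure strategy $p$ against $b_{-i}$, and $r_p$ its realization plan. It suffices to write $r=\sum_p\lambda(p)r_p$ with all $\lambda(p)>0$ and with $\lambda(p)\le2\theta\lambda(p')$ whenever $U(p)<U(p')$. These mixed strategies then converge along a subsequence to a proper equilibrium with the required realization plans.

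Define
\[
\nu(p)=\min\{r(\sigma):V_\sigma\ge U(p)\},\qquad
\alpha(p)=\theta^{1+\abs{\{p':U(p')>U(p)\}}}\,\nu(p).
\]
If $p$ plays $\sigma$, then $\nu(p)\le r(\sigma)$. So the remainder $r'=r-\sum_p\alpha(p)r_p$ is at least $r/2$, and it satisfies $r'(\sigma_h)=\sum_{c\in C_h}r'(c)$.

We decompose $r'$ greedily. Pick $\sigma$ in its support with $V_\sigma$ minimal. Take a pure strategy $p$ that plays $\sigma$, plays optimal actions elsewhere, and has $r_p$ supported within the support of $r'$. Subtract the largest multiple of $r_p$ that keeps $r'$ nonnegative, and repeat until $r'=0$.

To see that $p$ exists, note that the values $V_\sigma$ picked do not decrease. So the total mass subtracted in earlier greedy steps is at most $\sum_{V_{\sigma'}\le V_\sigma}r(\sigma')$. This is less than $r(\tau)/2$ for each $\tau$ with $V_\tau>V_\sigma$, so all such $\tau$ are still in the support. Now let $\sigma_h$ be in the support. If $V_{\sigma_h}>V_\sigma$, then all optimal actions at $h$ are in the support. If $V_{\sigma_h}=V_\sigma$, then some action at $h$ is in the support, and it is optimal by the minimality of $V_\sigma$. The prefixes of $\sigma$ are also in the support, so $p$ exists, and $U(p)=V_\sigma$.

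Let $\alpha'(p)$ be the mass given to $p$ by this process, and put $\lambda=\alpha+\alpha'$. Suppose $U(p)<U(p')$. Then $\alpha(p)\le\theta\alpha(p')$. If $\alpha'(p)>0$, then $p$ plays some $\sigma$ with $V_\sigma=U(p)$, and so $\alpha'(p)\le r(\sigma)\le\eps\nu(p')\le\theta\alpha(p')$. Hence $\lambda(p)\le2\theta\lambda(p')$.
\end{proof}

\begin{proposition}\label{prop:circuit}
Given $\Gamma$, we can construct in polynomial time a limit circuit $F^\Gamma$, with coordinates that include $b$ and $\mu$, such that at every fixed point of $F^\Gamma_t$ the profile $b$ is $(\abs C+1)t$-sequentially proper and $\mu=\mu_b$.
\end{proposition}
\begin{proof}
The other coordinates are $y_c$ for each action $c$, and $e_{\sigma\tau}$ for each ordered pair of distinct sequences of the same player. For each player the circuit computes
\[
W_\sigma=\prod_{\tau\ne\sigma}\bigl(1-(1-t)e_{\sigma\tau}\bigr)>0,\qquad
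\beta(c)=\frac{y_c}{\max(1,\sum_{c'\in C_h}y_{c'})}\quad(c\in C_h).
\]
Let $\beta^\sigma$ be $\beta$, modified at the information sets along $\sigma$ so as to play $\sigma$ with certainty. Let $r^\sigma(\tau)$ be the product of $\beta^\sigma$ over the actions of $\tau$. The circuit next computes
\[
X(\tau)=\sum_\sigma W_\sigma r^\sigma(\tau)\ge W_\tau,\qquad
\hat b(c)=\frac{X(c)}{\sum_{c'\in C_h}X(c')} .
\]
The profile $\hat b$ is always fully mixed. With $V$ evaluated at $\hat b$, the outputs are $(b,\mu)\mapsto(\hat b,\mu_{\hat b})$ and
\[
e_{\sigma\tau}\mapsto\tr{e_{\sigma\tau}+V_\tau-V_\sigma},\qquad
y_c\mapsto\Bigl\langle y_c+V_c-V_{\sigma_h}+1-\max_{c'\in C_h}y_{c'}\Bigr\rangle .
\]

Consider a fixed point. Then $e_{\sigma\tau}=1$ if $V_\tau>V_\sigma$, and $e_{\sigma\tau}=0$ if $V_\tau<V_\sigma$. Suppose $V_\sigma<V_\tau$, and let $j$ be the number of sequences of value at least $V_\tau$, including $\tau$. Then $W_\sigma\le t^j$ and $W_\tau\ge t^{j-1}$, so $W_\sigma\le tW_\tau$.

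In each information set $\max_cy_c=1$, since otherwise the coordinate of an optimal action would increase. It follows that $y_c=0$ for all other actions, so $\beta$ is a behavior strategy using only optimal actions. Thus $r^\sigma$ is the realization plan of a mixture of pure strategies of payoff $V_\sigma$, and $r^\sigma(\tau)>0$ implies $V_\sigma\le V_\tau$. Moreover $X/X(\emptyset)$ is a convex combination of the $r^\sigma$, and so is the realization plan of the player's strategy in $b=\hat b$. If $V_\sigma<V_\tau$, then
\[
X(\sigma)\le\sum_{V_{\sigma'}\le V_\sigma}W_{\sigma'}\le\abs{\Sigma_i}\,tW_\tau\le\abs{\Sigma_i}\,tX(\tau).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:complete}
Computing an exact quasi-proper equilibrium of an $n$-player extensive form game of perfect recall is $\LFIXP$-complete, both for each fixed $n\ge3$ and for $n$ part of the input. The same holds for quasi-perfect and normal-form proper equilibria, and for perfect and proper equilibria of strategic form games.
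\end{theorem}
\begin{proof}
By Lemma~\ref{lem:seqproper} and Proposition~\ref{prop:circuit}, the profile $b$ at any limit point of $F^\Gamma$ is quasi-proper and normal-form proper. This gives membership for all five problems. On a strategic form game, any solution to any of them is a perfect equilibrium. Hardness thus follows from Proposition~\ref{prop:hard}, after adding dummy players if $n>3$.
\end{proof}

We next show that the limit costs nothing if solutions may be recovered by a real function that is polynomial time computable in the bit model~\cite{Ko}. In that model a Turing machine accesses a real vector through an oracle that returns rational approximations, where an accuracy of $2^{-\ell}$ costs time $\ell$.

\begin{theorem}\label{thm:bit}
Given $\Gamma$, we can construct in polynomial time a three-player strategic form game $\Gamma'$ with the following property. Each Nash equilibrium $y$ of $\Gamma'$ determines a quasi-proper and normal-form proper equilibrium $b(y)$ of $\Gamma$. A fixed oracle machine, given $\Gamma$, $\ell$ and an oracle for $y$, computes $b(y)$ to within $2^{-\ell}$ in time polynomial in $\abs\Gamma+\ell$.
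\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:finite} to $F^\Gamma$ to obtain $F'$. By (Q1), all coordinates of all points of $\Lim(F')$ are roots of one nonzero univariate integer polynomial $R$. Let $T$ be an exponential bound on its degree, its bitsize, and the time needed to compute it. By root separation~\cite[Chapter~10]{BPR} we may enlarge $T$ so that distinct roots of $R$ are more than $2^{-T}$ apart. By (Q2) we can construct $t$ such that every fixed point $x$ of $F'_t$ is within $2^{-T-3}$ of a point $x^*\in\Lim(F')$, which is then unique. Let $\Gamma'$ be the game to which the reduction of~\cite{EY} maps $F'_t$. A Nash equilibrium $y$ gives a fixed point $x$ by an affine map, and we let $b(y)$ be the profile in $x^*$.

If $\ell\le T$, the machine approximates $x$ to within $2^{-\ell-1}$, which approximates $x^*$ to within $2^{-\ell}$. If $\ell>T$, then time polynomial in $\ell$ suffices to compute $R$ and to approximate all its real roots to within $2^{-\ell-3}$. The machine approximates $x$ to within $2^{-T-3}$ and selects in each coordinate the nearest approximate root. The correct one is at distance at most $3\cdot2^{-T-3}$, and every other one is at distance more than $5\cdot2^{-T-3}$.
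\end{proof}

\section{Generic Games}

We return to SL-reductions. The plan is to round a limit point of $F^\Gamma$ in a way that preserves the relative orders of magnitude of the trembles. This leads to the following notion, which is modeled on the weak perfect equilibria of Kreps and Wilson~\cite{KW}.

\begin{definition}
An assessment $(b,\mu)$ is \emph{weakly quasi-proper} if there are fully mixed profiles $b_k$ with $(b_k,\mu_{b_k})\to(b,\mu)$ such that $b_k(c)/b_k(c')\to0$ whenever $c,c'\in C_h$ and $K_c(b,\mu)<K_{c'}(b,\mu)$.
\end{definition}

Actions are thus compared by their values in the limit. By continuity of $K$, the assessment at any limit point of $F^\Gamma$ is weakly quasi-proper.

\begin{lemma}\label{lem:sequential}
A weakly quasi-proper assessment is a sequential equilibrium.
\end{lemma}
\begin{proof}
Let $K_h=\max_{c\in C_h}K_c$ and $D_h=K_h-U_h$. At $(b_k,\mu_{b_k})$, perfect recall gives
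\[
D_h=\sum_{c\in C_h}b_k(c)(K_h-K_c)+\sum_{h':\,\sigma_{h'}\in C_h}\frac{\rho_{b_k}(h')}{\rho_{b_k}(h)}\,D_{h'} .
\]
Each term of the first sum tends to zero, and the fractions are at most one. By backward induction $D_h\to0$ for every $h$, and so $D_h(b,\mu)=0$.
\end{proof}

Call $a\in\RR_{>0}^C$ a \emph{witness} for an assessment $(b,\mu)$ if $a_c=b(c)$ whenever $b(c)>0$, and if in each information set $\rho_a$ is proportional to $\mu$ on the support of $\mu$. Such vectors appear in the classical descriptions of consistency~\cite{KW,KR}.

\begin{lemma}\label{lem:witness}
Let $(b^*,\mu^*)$ be weakly quasi-proper.
\begin{enumerate}
\item[(a)] The assessment $(b^*,\mu^*)$ has a witness.
\item[(b)] Let $(b,\mu)$ be an assessment that has a witness and has the same supports as $(b^*,\mu^*)$. Suppose that $K_c-K_{c'}$ has the same sign at both assessments, for all $h$ and $c,c'\in C_h$. Then $(b,\mu)$ is weakly quasi-proper.
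\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_k$ be a sequence for $(b^*,\mu^*)$ as in the definition. The conditions on a witness form a system of linear equations in $\log a$, which $\log b_k$ satisfies with error tending to zero. The image of a linear map is closed, so the system has an exact solution $a^*$. This proves (a).

For (b), let $a$ be a witness for $(b,\mu)$. Put $f_c=a_c/a^*_c$ and
\[
b'_k(c)=\frac{f_cb_k(c)}{\sum_{c'\in C_h}f_{c'}b_k(c')}\qquad(c\in C_h).
\]
Since the supports agree, $f_cb^*(c)=b(c)$ for all $c$. So the denominators tend to $1$, and $b'_k\to b$. It also follows that
\[
\rho_{b'_k}(v)=(1+o(1))\,\frac{\rho_a(v)}{\rho_{a^*}(v)}\,\rho_{b_k}(v).
\]
Hence on each information set $\mu_{b'_k}$ converges to the distribution proportional to $\rho_a\mu^*/\rho_{a^*}$. This distribution has the support of $\mu^*$ and is proportional to $\rho_a$ there, so it equals $\mu$. Finally, for $c,c'\in C_h$ the ratio $b'_k(c)/b'_k(c')$ is a constant multiple of $b_k(c)/b_k(c')$, so it tends to zero whenever this is required.
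\end{proof}

\begin{theorem}\label{thm:weak}
For extensive form games of perfect recall with $n\ge3$ players, computing an exact weakly quasi-proper assessment is $\FIXP$-complete, and so is computing an exact sequential equilibrium. Given $\ell$ in unary, we may also require that the profile has the same support as, and is within $2^{-2^\ell}$ of, a quasi-proper and normal-form proper equilibrium.
\end{theorem}
\begin{proof}
Hardness is inherited from Nash equilibrium~\cite{EY}, by Lemma~\ref{lem:sequential}. For membership we first extend the limit circuit so that its limit points contain witnesses. For $a\in\RR_{>0}^C$ define
\begin{align*}
Q(b,\mu,a)={}&\sum_cb(c)\frac{(b(c)-a_c)^2}{a_c}\\
&+\sum_h\sum_{v,v'\in h}\mu(v)\mu(v')\frac{\bigl(\mu(v)\rho_a(v')-\mu(v')\rho_a(v)\bigr)^2}{\rho_a(v)\rho_a(v')} .
\end{align*}
For a fixed assessment $Q$ is nonnegative, and it vanishes exactly at the witnesses. Expanding the squares shows that $Q$ is a constant plus a nonnegative combination of Laurent monomials in $a$. It is therefore convex in $\log a$.

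Apply Lemma~\ref{lem:finite} to $F^\Gamma$ to obtain $F'$. By Lemma~\ref{lem:witness}(a), finiteness of $\Lim(F')$ and (Q2), there is $\lambda=2^{-2^q}$, with $q$ polynomial, such that each assessment in $\Lim(F')$ has a witness in the box $B=[\lambda,1/\lambda]^C$. Define
\[
F''_t(x,a)=\bigl(F'_t(x),\ \Pi_B(a-\nabla_aQ(b,\mu,a))\bigr),
\]
where $(b,\mu)$ is read from $x$ and $\Pi_B$ is coordinatewise truncation to $B$. Parameterizing $B$ affinely by the unit cube makes $F''$ a limit circuit. This parameterization has a division-free circuit.

Let $(x^*,a^*)\in\Lim(F'')$. Then $x^*\in\Lim(F')$. The second component of $F''$ is continuous and independent of $t$, so $a^*$ satisfies the first order conditions for minimizing $Q(b^*,\mu^*,\cdot)$ on $B$. These conditions are unchanged in the coordinates $\log a$, in which $B$ is still a box and $Q$ is convex. So $a^*$ is a global minimizer, and hence a witness.

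Now apply Theorem~\ref{thm:round} to $F''$ with the following circuits, for all $h$, all $c,c'\in C_h$ and all $v,v'\in h$:
\begin{gather*}
b(c),\qquad\mu(v),\qquad\sum_{c\in C_h}b(c)-1,\qquad\sum_{v\in h}\mu(v)-1,\\
b(c)-a_c,\qquad\mu(v)\rho_a(v')-\mu(v')\rho_a(v),\qquad K_c(b,\mu)-K_{c'}(b,\mu).
\end{gather*}
We obtain $(b,\mu,a)$, with $a\in B$, at which these have the same signs as at a nearby limit point $(b^*,\mu^*,a^*)$. The first four show that $(b,\mu)$ is an assessment with the same supports as $(b^*,\mu^*)$. The next two show that $a$ is a witness for it. By the last one and Lemma~\ref{lem:witness}(b), $(b,\mu)$ is weakly quasi-proper, and by Lemma~\ref{lem:sequential} it is sequential. The profile $b^*$ comes from $\Lim(F^\Gamma)$, so it is quasi-proper and normal-form proper.
\end{proof}

It remains to show that for almost all payoffs the computed profile is itself quasi-proper. A \emph{game form} $\mathcal T$ is a game without its payoffs, and $u$ denotes the vector of all players' payoffs at all leaves.

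\begin{proposition}\label{prop:generic}
For every game form $\mathcal T$ there is a nonzero polynomial $\Delta_{\mathcal T}$, of degree exponential in $\abs{\mathcal T}$, with the following property. If $\Delta_{\mathcal T}(u)\neq0$ and $(b,\mu)$ is weakly quasi-proper for the payoffs $u$, then $b$ is a quasi-proper equilibrium for $u$.
\end{proposition}
\begin{proof}
Let $Z$ be the set of triples $(u,\eps,b)$ such that $\eps>0$ and $b$ is $\eps$-quasi-proper for $u$. Write $Z_u$ for its fiber over $u$. Then $b$ is quasi-proper for $u$ exactly when $(0,b)\in\overline{Z_u}$.

Let $(b,\mu)$ be weakly quasi-proper for $u$, with sequence $b_k$. We claim that $(u,0,b)\in\overline Z$. For each $k$, process the information sets of each player, later ones before earlier ones. At $h$, for each $c\in C_h$, add a constant to the player's payoffs at all leaves that follow $c$. Choose it so that $K_c(b_k)$ under the current payoffs becomes equal to $K_c(b,\mu)$ under $u$. By perfect recall, each subsequent step shifts all values at $h$ by a common amount, so their differences are preserved. By induction and continuity of $K$, all the constants tend to zero with $k$. We thus obtain payoffs $u_k\to u$ under which the values $K_c(b_k)$ are ordered in each information set as the values $K_c(b,\mu)$ are under $u$. Hence $b_k$ is $\eps_k$-quasi-proper for $u_k$, for some $\eps_k\to0$, which proves the claim.

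Let $E$ be the set of $u$ with $(\overline Z)_u\ne\overline{Z_u}$. Hardt's triviality theorem~\cite[Theorem~9.3.2]{BCR} partitions the payoff space into finitely many semialgebraic pieces, over each of which a fiber-preserving homeomorphism of the ambient space carries $Z$ to a product. For a product, taking closures commutes with taking fibers. So no interior point of a piece is in $E$, and $E$ has empty interior. As $E$ is defined by a short formula, (Q1) gives a polynomial $\Delta_{\mathcal T}$ that vanishes on $E$. For $u\notin E$ the claim gives $(0,b)\in\overline{Z_u}$.
\end{proof}

\begin{theorem}\label{thm:generic}
Computing an exact quasi-proper equilibrium of an extensive form game of perfect recall is in $\FIXP$, for any number of players, under the promise $\Delta_{\mathcal T}(u)\ne0$. There is a polynomial $q$ such that the promise holds with probability at least $1-2^{-\ell}$ whenever the payoffs are drawn independently and uniformly from arbitrary finite sets of at least $2^{q(\abs{\mathcal T})+\ell}$ rationals each.
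\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:weak} and Proposition~\ref{prop:generic}; the reduction does not need to know $\Delta_{\mathcal T}$. The second follows from the degree bound and the Schwartz--Zippel lemma.
\end{proof}

In particular, the theorem applies with high probability to any game whose payoffs have been slightly perturbed using polynomially many random bits.

\section{Degenerate Games}\label{sec:degenerate}

By Theorem~\ref{thm:complete}, the promise in Theorem~\ref{thm:generic} can be dropped if and only if $\LFIXP=\FIXP$. We leave this open, and record a consequence of each possible answer. An \emph{arithmetic circuit} here has only the gates $+,-,*$.

\begin{proposition}\label{prop:consequences}
\begin{enumerate}
\item[(a)] Suppose $\LFIXP=\FIXP$. Given an arithmetic circuit for a polynomial $p(t)$ and an integer $N$ in binary such that $t^N$ divides $p$, we can then compute in polynomial time an existential formula over the reals whose only solution is the coefficient of $t^N$ in $p$.
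\item[(b)] Suppose $\LFIXP\neq\FIXP$. Then $\mathrm{P}\ne\mathrm{PSPACE}$, or arithmetic circuits for the permanent cannot be constructed in polynomial time.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), let $\psi(z)=\frac12+\frac{z}{2+2\abs z}$, which is an injection from $\RR$ to $(0,1)$. The limit circuit $F_t(x)=\psi(p(t)/t^N)$ has the single limit point $\psi(z^*)$, where $z^*$ is the coefficient. By assumption this instance SL-reduces to a Brouwer circuit. The formula in $z$ states that this circuit has a fixed point which the reduction maps to $\psi(z)$.

For (b) we argue as in the transfer theorems of Koiran and Perifel~\cite{KP}. Suppose both conclusions fail. Given a limit circuit, take $F'$, $R$ and $T$ as in the proof of Theorem~\ref{thm:bit}. Quantifier elimination for short formulas runs in polynomial parallel time~\cite{Renegar}, as does multiplying the resulting polynomials. So the signs and bits of the coefficients of $R$ are computable in polynomial space, and hence in polynomial time. Thus $R(z)$ is obtained by substituting the numbers $2^{2^j}$ and the powers $z^{2^j}$ into a multilinear polynomial in polynomially many variables, whose coefficients lie in $\{-1,0,1\}$ and are computable in polynomial time. Valiant's criterion and completeness theorem~\cite{Valiant} express this polynomial as a permanent in polynomial time, so we can construct a circuit for $R$. Apply Theorem~\ref{thm:round} to $F'$ with the circuits $R(z_j)$ and with $2^\ell\ge T$. Each $z_j$ is then a root of $R$ within $2^{-T}$ of $z^*_j$. Hence $z=z^*$, and $\LFIXP=\FIXP$.
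\end{proof}

Extracting a lowest order coefficient, at an order that may be exponential, is the operation underlying border complexity~\cite{Burgisser}, and we do not know how to achieve the conclusion of~(a). It cannot be achieved by treating $p$ as a black box ranging over the real polynomials of degree at most $2N$ divisible by $t^N$. Indeed, suppose a Brouwer circuit accesses $p$ through at most $N$ evaluation gates. Take a fixed point for $p=0$, and let $t_1,\dots,t_m$ be the nonzero arguments of these gates there. The same point is fixed for $p=t^N\prod_j(t-t_j)$, although the coefficient of $t^N$ is now nonzero.

\end{document}
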